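\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\Ed}{\mathcal E}
\newcommand{\Co}{\mathcal C}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1.} }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.} }
\allowdisplaybreaks

\begin{document}
\begin{center}
{\bf\Large Heat Kernel Expansion for Semitransparent Boundaries\\[4pt]
with Edges, Cones and Cusps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider an operator of Laplace type with a $\delta$-function potential
on a singular hypersurface. A complete small $t$ expansion of the heat trace
is proved for every compact subanalytic hypersurface, in any dimension. It
involves rational powers of $t$ and logarithms, and both do occur. For
piecewise smooth surfaces only powers of $\sqrt t$ appear. In that case we
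find the coefficients up to $a_5$, with all contributions of edges,
junctions and corners.
\end{abstract}

\section{Introduction}

A thin wall which reflects waves only in part is commonly modelled by a
$\delta$-function potential on a hypersurface. Such potentials describe
leaky wires and networks in quantum mechanics \cite{BEKS,Exner} and
imperfect mirrors in the Casimir effect \cite{CMK}. The walls of interest
are often not smooth. A plate has a rim, a box has edges and corners, and
wires meet at junctions. To know the ultraviolet divergences of these systems
one needs the heat kernel expansion with the singular set taken into account.

For a smooth closed hypersurface, Bordag and Vassilevich \cite{BV} showed
that the heat trace expands in powers of $\sqrt t$ and found the
coefficients $a_\nu$ with $\nu\le5$. More general singular backgrounds on a
smooth surface were treated by Moss \cite{Moss} and by Gilkey, Kirsten and
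Vassilevich \cite{GKV}. Flat walls were studied further in
\cite{FVP,FV}, and a two-particle contact interaction in \cite{Egger}.
Results for non-smooth surfaces concern neighbouring problems. Frank and
Larson \cite{FL} obtained the leading term of the difference between the
Robin and Neumann heat traces on Lipschitz domains. The heat kernel of a
curvilinear polygon with impenetrable sides was constructed in \cite{NRS},
and the first coefficient mixing its angles and curvatures was recently found
by Looi and Sher \cite{LS}. We know of no earlier complete expansion, or
general edge or corner coefficient, for singular semitransparent walls.

Here both results of \cite{BV} are extended to singular walls, in every
dimension and for matrix valued potentials. Theorem 1 gives the complete
expansion. It allows arbitrary subanalytic singularities, such as cones,
cusps, tangencies and self-intersections. Theorem 2 gives $a_\nu$,
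$\nu\le5$, for piecewise smooth walls with any number of faces at an edge.

Several ingredients are borrowed. The series in powers of the potential is
the one used in \cite{GS,BV}. The continuation of complex powers by
resolution of singularities goes back to \cite{BG,Atiyah}. Powers and
logarithms in subanalytic integrals are familiar from \cite{CLR}, and we use
a rectilinearization theorem of Cluckers and Miller \cite{CM}. The function
$(\pi-\theta)/\sin\theta$ which we find in $a_4$ arises from the same
elementary integral in Brylinski's work on polygonal knots \cite{Bry}.

We now fix the setting. Let $M$ be a closed smooth Riemannian manifold of
dimension $m\ge2$ with distance $d$. On a Hermitian bundle over $M$ take a
smooth unitary connection $\nabla$ and a smooth Hermitian endomorphism $E$.
A {\it wall} is a compact set $\Sigma\subset M$, carrying the
$(m-1)$-dimensional Hausdorff measure $dz$, together with a bounded Hermitian
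endomorphism $V$ on it. The operator
\begin{equation}
D=D_0-\delta_\Sigma V,\qquad D_0=-(\nabla^2+E),
\end{equation}
is defined by subtracting $\int_\Sigma(\phi,V\phi)\,dz$ from the quadratic
form of $D_0$, as in \cite{BEKS}. On smooth parts of $\Sigma$ this gives the
matching conditions of \cite{BV}. We consider two classes of walls.

A wall is {\it subanalytic} if the following holds. The potential is a finite
sum $V=\sum v_\ell V_\ell$, with $V_\ell$ smooth on $M$ and $v_\ell$ bounded
real functions on $\Sigma$. Every point has a smooth chart in which $\Sigma$
is a globally subanalytic set of dimension at most $m-1$ and the $v_\ell$ are
globally subanalytic. In particular, $\Sigma$ may be any compact set of that
dimension given locally by finitely many analytic equations and inequalities.
The metric, $\nabla$, $E$ and $V_\ell$ need not be analytic.

A wall is {\it piecewise smooth} if $\Sigma=\varphi(\mathcal K)$, where
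$\mathcal K$ is a finite simplicial complex of pure dimension $m-1$, and
$\varphi$ is bi-Lipschitz and smooth on each closed simplex. The images of
the simplices of dimensions $m-1$, $m-2$ and $m-3$ are called faces, edges
and corners. On each face $V$ must be smooth up to the boundary, but it may
jump between faces. The bi-Lipschitz condition excludes zero angles. A smooth
hypersurface belongs to this class once it is triangulated.

We write $\{F\}[X]=\int_X\tr F$. As in \cite{BV}, a semicolon denotes
covariant derivatives on $M$ and a colon those on a face. The index $m$
refers to a unit normal, and $a,b$ are tangential. The Ricci tensor is
$\rho_{ij}=R_{ikkj}$, and the scalar curvature $\tau=\rho_{ii}$ is positive
on spheres. The sign of the second fundamental form is fixed by
$f_{;aa}=f_{:aa}-L_{aa}f_{;m}$. Positive constants $c,C$ may change from line
to line. For a smooth real function $f$, the expansion to be proved is
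\begin{equation}\label{exp}
K(f,D;t)={\rm Tr}\,(fe^{-tD})\sim
\sum_{\nu}\sum_{k}a_{\nu,k}(f,D)\,t^{(\nu-m)/2}(\ln t)^k,\qquad t\to+0 .
\end{equation}
We abbreviate $a_{\nu,0}$ to $a_\nu$.

Section 2 contains the proof of (\ref{exp}). Section 3 treats stars of rays,
cusps and cones, and shows that an expansion can fail to exist outside our
two classes. The coefficients are calculated in Section 4. Appendix A
evaluates one integral, and Appendix B states the known results that we use.

\section{General structure of the heat trace}

\st{Theorem 1} {\it 1) For every subanalytic wall the expansion
(\ref{exp}) holds. The indices $\nu$ are nonnegative rationals, finitely many
below any bound, and the $k$ are integers with $0\le k\le m\nu$. The
contribution of the wall to $a_{\nu,k}$ is a polynomial in $V$ of degree at
most $\nu-1$.

\noindent 2) For every piecewise smooth wall the same holds with integer
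$\nu$ and without logarithms.

\noindent 3) In both cases the first two terms are as for a smooth wall:}
\begin{equation}
K(f,D;t)-K(f,D_0;t)=\frac{t\,\{fV\}[\Sigma]}{(4\pi t)^{m/2}}
+\frac{t\,\{fV^2\}[\Sigma]}{8(4\pi t)^{(m-1)/2}}+o(t^{(3-m)/2}).
\end{equation}

The proof occupies this section. At first we use only that the area of
$\Sigma$ in a ball of radius $r$ is at most $Cr^{m-1}$. This is clear for
piecewise smooth walls; for subanalytic ones see Appendix B. Summation over
spherical shells gives, for all $x\in M$ and $s>0$,
\begin{equation}\label{area}
\int_\Sigma e^{-c\,d(x,z)^2/s}\,dz\le C\min(1,s^{(m-1)/2}).
\end{equation}

\medskip\noindent{\it The series in $V$.}
Let $P_s=e^{-sD_0}$, with kernel $K_0(x,y;s)$, and let $\Pi$ denote
restriction to $\Sigma$. The Gaussian bound (\ref{gauss}), eq.~(\ref{area})
and the Schur test give
\[
\|\Pi P_{s/2}\|^2=\|\Pi P_s\Pi^*\|\le Ce^{Cs}s^{-1/2}.
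\]
For $\mathcal R=(D_0+\lambda)^{-1}$ it follows that
$\|\Pi\mathcal R^{1/2}\|^2=\|\Pi\mathcal R\Pi^*\|=O(\lambda^{-1/2})$. Thus
the surface term has relative form bound zero, $D$ is self-adjoint, and for
large $\lambda$
\[
(D+\lambda)^{-1}=\mathcal R+\sum_{n\ge1}
\mathcal R\Pi^*V(\Pi\mathcal R\Pi^*V)^{n-1}\Pi\mathcal R .
\]
Term by term, this is the Laplace transform of
\begin{equation}\label{dyson}
e^{-tD}=P_t+\sum_{n\ge1}\int_{s_0+\dots+s_n=t}ds\,
P_{s_0}\Pi^*V\Pi P_{s_1}\cdots\Pi^*V\Pi P_{s_n}.
\end{equation}
The $n$th term is continuous for $t>0$ and has norm at most
$e^{Ct}C^nt^{n/2}/\Gamma(1+n/2)$, so uniqueness of the Laplace transform
proves (\ref{dyson}). The series also converges in trace norm. Indeed, some
$s_i\ge t/(n+1)$, and the middle factor in $P_{s_i}=P_{s_i/3}^3$ has trace
norm $O(((n+1)/t)^{m/2})$.

Taking the trace, we get $K(f,D;t)=K(f,D_0;t)+\sum_{n\ge1}K_n(t)$ with
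\begin{equation}\label{Kn}
K_n(t)=\int_{s_1+\dots+s_n=t}\!\!ds\int_{\Sigma^n}\!dz\,
\tr V(z_1)K_0(z_1,z_2;s_1)\cdots V(z_n)K_f(z_n,z_1;s_n).
\end{equation}
Only the last link contains $K_f$, the kernel of
$\int_0^sP_{s'}fP_{s-s'}\,ds'$. By (\ref{par}) the linear term
has a complete expansion on any wall:
\begin{equation}\label{K1}
K_1(t)\sim(4\pi t)^{-m/2}\sum_{k\ge0}t^{k+1}\{VU^f_k(z,z)\}[\Sigma].
\end{equation}

For $n\ge2$ put $s_i=tu_i$, $z_{n+1}=z_1$ and
\[
\Phi=\sum_{i=1}^n\frac{d(z_i,z_{i+1})^2}{4u_i},\qquad
[du]=(u_1\cdots u_n)^{-m/2}\,du_1\cdots du_{n-1},
\]
where $u_i>0$ and $\sum u_i=1$. For $h=0$ and $h=\frac14$, uniformly in
$z_1$ and $t>0$,
\begin{equation}\label{cycle}
\int[du]\int_{\Sigma^{n-1}}e^{-c\Phi/t}\,dz_2\cdots dz_n
\le C_n\,t^{(n-1)\left(\frac{m-1}2-h\right)}.
\end{equation}
To see this, drop from $\Phi$ the link with the largest $u_i$, for which
$u_i^{-m/2}\le n^{m/2}$. The cycle becomes a chain. Integrate from its ends
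towards $z_1$, bounding the right side of (\ref{area}) by
$Cs^{(m-1)/2-h}$. What remains is bounded by the convergent integral of
$\prod u_i^{-1/2-h}$. For $h=0$ this gives $C_n\le C^n/\Gamma(n/2)$, whence
\begin{equation}\label{tail}
|K_n(t)|\le C^nt^{(n+1-m)/2}/\Gamma(n/2),\qquad 0<t\le1 .
\end{equation}
So only $n\le\nu-1$ can contribute to $a_{\nu,k}$, and it suffices to expand
each $K_n$.

Insert (\ref{par}) in (\ref{Kn}). A remainder $O(s^N)$ in one link opens the
cycle in the same way and contributes $O(t^N)$. Hence, up to any power of
$t$, $K_n$ is a finite sum of terms $t^{n+l-nm/2}I(t)$, where $l=\sum k_i$
and
\begin{align}
I(t)&=\int[du]\int_{\Sigma^n}e^{-\Phi/t}\,\mathcal B\,dz,\label{I}\\
\mathcal B&=u_1^{k_1}\cdots u_{n-1}^{k_{n-1}}u_n^{k_n+1}
\tr V(z_1)U_{k_1}(z_1,z_2)\cdots V(z_n)U^f_{k_n}(z_n,z_1).\nonumber
\end{align}
The amplitude $\mathcal B$ vanishes unless all $d(z_i,z_{i+1})<\delta$, and
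$\delta$ may be taken as small as we wish.

\medskip\noindent{\it Subanalytic walls.}
By a partition of unity in $z_1$ we may assume that all $z_i$ lie in one
small coordinate ball. On its closure $d(x,y)^2$ is a positive definite
quadratic form in $x-y$, with coefficients smooth in $(x,y)$. By Appendix B
we may also assume that each $z_i$ runs over the graph of a subanalytic
function $Y_i$ with bounded gradient. Then (\ref{I}) is an integral over a
bounded subanalytic set $X\subset\R^{nm-1}$. Define
\[
\varrho^2=\sum_i|z_i-z_{i+1}|^2/u_i,\qquad
\Upsilon=\Big(u_i,\ z_i,\ \nabla Y_i,\ v_\ell(z_i),\
\frac{z_i-z_{i+1}}{\varrho\sqrt{u_i}}\Big)_{i,\ell},
\]
discarding the null set $\varrho=0$. The map $\Upsilon$ is subanalytic and
bounded. All non-analytic data enter through smooth functions of it. Namely,
$\Phi=\varrho^2\Omega(\Upsilon)$, and $\mathcal B$ times the area elements
equals $b(\Upsilon)$. Here $\Omega$ and $b$ are smooth near the closure of
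$\Upsilon(X)$, and $\Omega>0$ there.

Let $\zeta_0=(n-1)(m-1)/2$. By (\ref{cycle}), in the strip
$\zeta_0-\frac{n-1}4<{\rm Re}\,\zeta<\zeta_0$, which lies in the right
half-plane,
\begin{equation}\label{mellin}
\int_0^\infty t^{-\zeta-1}I(t)\,dt=\Gamma(\zeta)Z(\zeta),\qquad
Z(\zeta)=\int_X\varrho^{-2\zeta}\prod_iu_i^{-m/2}\,
\Omega(\Upsilon)^{-\zeta}b(\Upsilon).
\end{equation}
The convergence is absolute, also with $b$ replaced by $1$.

Apply the rectilinearization theorem of Appendix B to $\varrho$, to
$\prod u_i^{-m/2}$ and to the components of $\Upsilon$. These components are
bounded, so they contain no negative powers of the variables that run over
$(0,1)$. They therefore become smooth up to the boundary. Thus $Z$ is a
finite sum of integrals
\[
\int_{B'}dy'\int_{(0,1)^k}dy\,\prod_{j=1}^ky_j^{M_j-N_j\zeta}\,
\widetilde\Omega(y',y)^{-\zeta}\,\widetilde b(y',y),\qquad k\le nm-1,
\]
with integers $M_j,N_j$, and with $\widetilde\Omega>0$ and $\widetilde b$
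smooth on the closed domain. If $N_j=0$, absolute convergence forces
$M_j>-1$. In the other $y_j$ integrate by parts repeatedly. This continues
$Z$ meromorphically to $\mathbb C$. Its poles are rational, of order at most
$nm-1$, and finite in number in each vertical strip. In each such strip $Z$
grows at most polynomially, while $\Gamma(\zeta)$ decays exponentially.

We may therefore invert (\ref{mellin}) and move the contour arbitrarily far
to the right. This expands $I(t)$ in terms $t^\zeta(\ln t)^k$ with rational
$\zeta\ge\zeta_0$ and $k\le nm-2$. Together with (\ref{tail}), it proves
assertion 1).

\medskip\noindent{\it Piecewise smooth walls.}
Subdivide $\mathcal K$ so that adjacent simplices are mapped into a common
small chart. Realize $\mathcal K$ by barycentric coordinates as a union of
faces of one large simplex. Then $I(t)$ is a sum over $n$-tuples of closed
$(m-1)$-simplices $S_1,\dots,S_n$, with $z_i=\varphi(p_i)$, $p_i\in S_i$. For
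small $\delta$ only tuples with a nonempty intersection $F=\bigcap S_i$
contribute. Put $d_F=\dim F$ and $w_i=p_i-p_{i+1}$.

First, there are quadratic forms $\mathcal G_i(p)$, smooth on the polytope
$\mathcal P=\prod S_i$, with
\begin{equation}\label{quad}
d(z_i,z_{i+1})^2=\mathcal G_i(p)(w_i,w_i)\ge c|w_i|^2 .
\end{equation}
Indeed, let $\pi$ be the simplicial retraction of $S_i\cup S_{i+1}$ onto
$S_i\cap S_{i+1}$ which sends the remaining vertices to one common vertex.
The three steps of the path $p_i,\pi p_i,\pi p_{i+1},p_{i+1}$ are linear
functions of $w_i$, and each lies in a simplex. Integrating $d\varphi$ along
them expresses $z_i-z_{i+1}$ as a smooth matrix applied to $w_i$. The
inequality in (\ref{quad}) is the bi-Lipschitz condition.

Next we fibre $\mathcal P$ by the linear map $p\mapsto w$. Its image spans a
space $W$ of dimension $n(m-1)-d_F$. Those images of faces of $\mathcal P$
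that have lower dimension lie in finitely many hyperplanes of $W$, which cut
the image into convex chambers. Over an open chamber the fibre always meets
the same faces of $\mathcal P$. It is thus a polytope of fixed combinatorial
type, whose vertices are affine functions of $w$ (compare \cite{BS}).
Subdivide it barycentrically. On each of the resulting simplices
\[
p=p(\lambda,w),\qquad dp=\mathcal J(w)\,d\lambda\,dw,
\]
where $\lambda$ runs over the standard $d_F$-simplex, $p$ is affine in each
argument, and $\mathcal J$ is a polynomial.

For small $\delta$, each chamber meeting the support of $\mathcal B$ agrees
there with a cone $W_0$ with apex $0$. Put $\epsilon=\sqrt t$ and
$w=\epsilon\omega$, and include the area elements in $\mathcal B$. The
corresponding part of $K_n$ is
\begin{equation}\label{scaled}
\epsilon^{n+2l-d_F}\int[du]\int d\lambda\int_{W_0}d\omega\,
\mathcal J(\epsilon\omega)\,\mathcal B\,
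\exp\Big(-\sum_i\frac{\mathcal G_i(\omega_i,\omega_i)}{4u_i}\Big),
\end{equation}
with $\mathcal B$ and $\mathcal G_i$ taken at $p(\lambda,\epsilon\omega)$.

By (\ref{quad}), every $\epsilon$-derivative of the integrand is bounded for
$0\le\epsilon\le1$ by a multiple of $\exp(-c\sum|\omega_i|^2/u_i)$. This
majorant is integrable. To check this, put the origin on $F$. Each
$\omega\in W$ comes from exactly one tuple $p_i\in{\rm span}\,S_i$ with
$p_1\perp F$, so $|p_1|\le C|\omega|$. Half of the exponent then supplies a
Gaussian in $p_1$. The other half is integrated over $p_2,\dots,p_n,u$ as in
(\ref{cycle}) with $h=0$. Consequently the integral in (\ref{scaled}) is a
smooth function of $\epsilon\ge0$. Taylor's theorem proves assertion 2).

\medskip\noindent{\it The quadratic term.}
Put $\sigma=tu(1-u)$, let $\bar f$ be the mean of $f$ on the geodesic from
$z$ to $z'$, and define
\begin{equation}\label{J}
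J(\sigma)=\frac1{(4\pi\sigma)^{(m-1)/2}}\int_{\Sigma^2}
e^{-d(z,z')^2/4\sigma}\bar f\,\tr V(z)U_0(z,z')V(z')U_0(z',z)\,dz\,dz'.
\end{equation}
Near almost every point, $\Sigma$ is a smooth hypersurface and $V$ is
continuous. By (\ref{area}) and dominated convergence, the normalized
Gaussian in (\ref{J}) acts as a $\delta$-function when $\sigma\to0$. In
particular $J\to\{fV^2\}[\Sigma]$. The same argument applies to the terms
with $U_1$ and $U_1^f$, and (\ref{Kn}) and (\ref{U}) give
\begin{multline}\label{K2}
K_2(t)=\frac{t^2}{(4\pi t)^{m/2}}\int_0^1\frac{(1-u)\,du}{\sqrt{4\pi\sigma}}
\Big(J(\sigma)+t\big\{V^2\big(fE+\tfrac16f\tau
+\tfrac{1-u}6f_{;ii}\big)\big\}[\Sigma]\Big)\\+o(t^{(5-m)/2}).
\end{multline}
Since $\int_0^1\sqrt{(1-u)/u}\,du=\pi/2$, assertion 3) follows from
(\ref{K1}), (\ref{tail}) and (\ref{K2}). This completes the proof of
Theorem 1.

\section{Penetrable stars, cusps and cones}

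In this section $D_0$ is the flat Laplacian. Bounded walls are placed in a
large flat torus.

\medskip\noindent{\it A star of rays.}
Take rays from the origin of $\R^2$ in the unit directions $e_\alpha$. For
two rays at an angle $\theta\in(0,\pi]$ put $R=|re_\alpha-r'e_\beta|$ and
$\langle F\rangle=\int_0^\infty\!\int_0^\infty Fe^{-R^2/4\sigma}dr\,dr'$.
Substitute
\[
r=R\frac{\sin\psi}{\sin\theta},\qquad
r'=R\frac{\sin(\theta+\psi)}{\sin\theta},\qquad
dr\,dr'=\frac{R\,dR\,d\psi}{\sin\theta},\qquad0<\psi<\pi-\theta .
\]
The integrals factorize, with the results
\begin{equation}\label{mom}
\begin{aligned}
\langle1\rangle&=2\sigma\,\frac{\pi-\theta}{\sin\theta},&
\langle r\rangle&=\frac{2\sqrt\pi\,\sigma^{3/2}}{1-\cos\theta},\\
\langle rr'\rangle&=4\sigma^2\,
\frac{\sin\theta+(\pi-\theta)\cos\theta}{\sin^3\theta},\qquad&
\langle r^2r'\rangle&=\frac{4\sqrt\pi\,\sigma^{5/2}}{(1-\cos\theta)^2}.
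\end{aligned}
\end{equation}
Here and below, values at an angle $\pi$ are understood as limits.

At third order let $z_1,z_2,z_3$ run over the rays $\alpha,\beta,\gamma$,
not all the same. By scaling,
\begin{equation}\label{Tdef}
\int_{s_1+s_2+s_3=t}ds\int dz\prod_{i=1}^3K_0(z_i,z_{i+1};s_i)
=\frac{T_{\alpha\beta\gamma}}{32\pi^{3/2}}\sqrt t ,
\end{equation}
where $T$ is symmetric in its indices. Appendix A shows that $T$ is
elementary. If three distinct rays divide the plane into angles
$\theta_1+\theta_2+\theta_3=2\pi$, then
\begin{equation}\label{T3}
T_{\alpha\beta\gamma}=-\sum_{i\ne j}\frac{\eta(\theta_j)}{\sin\theta_i}
-\frac{\pi}{\sum_i\sin\theta_i},\qquad
\eta(\theta)=\cot\theta+\frac{\pi-2\theta-\pi\cos\theta}{2\sin^2\theta}.
\end{equation}
The first sum has six terms. For two rays at an angle $\theta$,
\begin{equation}\label{T2}
T_{\alpha\alpha\beta}=
\frac{2(1-\cos\theta)(\pi-\theta-\sin\theta)}{\sin^3\theta}.
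\end{equation}

\medskip\noindent{\it A cusp.}
Let $m=2$ and $f=1$. Let $\Sigma$ consist of the arcs $(x,0)$ and
$(x,Y(x))$, $0\le x\le1$, with nonzero constant scalar couplings $V_1,V_2$.
Each arc alone contributes a multiple of $\sqrt t$ plus $O(t)$ to $K_2$, and
$\sum_{n\ge3}K_n=O(t)$. In the mixed part of (\ref{J}), integration along the
straight arc gives
\[
J_{\rm mixed}=2V_1V_2\int_0^1e^{-Y^2/4\sigma}\sqrt{1+Y'^2}\,dx+O(\sqrt\sigma).
\]
For $Y=x^p$ with an integer $p\ge2$, the integral is asymptotic to
$\Gamma(1+\frac1{2p})(4\sigma)^{1/2p}$. By (\ref{K2}) and the duplication
formula, the first coefficient after $a_3$ is
\begin{equation}
a_{3+1/p}(1,D)=\frac{V_1V_2}{8\pi}\,\Gamma\Big(\frac{p+1}{2p}\Big).
\end{equation}
Thus every denominator occurs in Theorem 1.

Now take $Y=e^{-1/x}$. Both arcs are still smooth and (\ref{area}) holds, so
the calculation remains valid. The integral is asymptotic to
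$2/\ln(1/\sigma)$, and the first term after $a_3\sqrt t$ is
\begin{equation}
\frac{V_1V_2}{4\sqrt\pi}\,\frac{\sqrt t}{\ln(1/t)} .
\end{equation}
This is incompatible with (\ref{exp}). Theorem 1 therefore does not extend to
arbitrary finite unions of smooth pieces.

\medskip\noindent{\it A cone.}
Let $m=3$, $f=1$ and $\Sigma=\{r\omega:0\le r\le2,\ \omega\in\Lambda\}$. Here
$\Lambda$ is a simple closed regular analytic curve on the unit sphere, with
geodesic curvature $\kappa$. Let $V$ be a scalar constant. In (\ref{Kn})
perform the integration over $z_1=r\omega$ last. The region $r\ge1$ yields
only powers of $\sqrt t$, by (\ref{scaled}).

For $r\le1$ the cone may be taken infinite, with an exponentially small
error. By scaling, the integrand is then
$t^{(n-2)/2}\hat K_n(\omega,t/r^2)$, and $\hat K_n$ is bounded by
(\ref{cycle}). Away from the tip the surface is smooth, with principal
curvatures $0$ and $\kappa/r$. For $r\ge\sqrt t$ the smooth expansion, whose
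quadratic part is computed in (\ref{J2}) below, gives
\[
\hat K_2={\rm const}+\frac{V^2\kappa^2}{1024\pi}\frac t{r^2}
+O\Big(\frac{t^{3/2}}{r^3}\Big),\qquad
\hat K_3={\rm const}+O\Big(\frac{\sqrt t}r\Big).
\]
Integrate with the measure $r\,dr\,d\omega$. The remainders, the region
$r<\sqrt t$ and all orders $n\ge4$ contribute $O(t)$. Hence there is a term
$t\ln t$, with coefficient
\begin{equation}
a_{5,1}(1,D)=-\frac{V^2}{2048\pi}\oint_\Lambda\kappa^2\,d\omega .
\end{equation}
It vanishes only if the cone lies in a plane.

\section{Calculation of the edge and corner coefficients}

From now on the wall is piecewise smooth. Let $\Ed$ be the union of its edges
and $\Co$ the union of its corners, empty for $m=2$. Write $a_\nu^{(n)}(f)$
for the part of $a_\nu$ of degree $n$ in $V$. By (\ref{scaled}) it depends
only on the data near the support of $f$.

The {\it tangent model} at $y\in\Sigma$ is the flat Laplacian on $T_yM$, with
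the tangent cone of $\Sigma$ as wall and with $V$ frozen on each face. In a
local invariant, give weight 1 to derivatives and second fundamental forms,
weight 2 to $E$ and the curvatures of $M$ and $\nabla$, and weight 0 to $f$,
$V$ and smooth functions of the angles.

\st{Lemma 1} {\it Let $n\ge2$ and $q=m+n-\nu$, with $0\le q\le m-1$. Let
$b(f)$ be the sum of an integral over the faces of a local invariant of
weight $m-1-q$ and an integral over the edges of one of weight $m-2-q$, both
linear in $f$ and possibly zero. Suppose that for all walls
$\Delta(f)=a_\nu^{(n)}(f)-b(f)$ vanishes whenever $f$ vanishes near the
$q$-skeleton $\Sigma_q$. Then $\Delta(f)=\int_{\Sigma_q}f\chi$, where
$\chi(y)$ equals the corresponding constant density in the tangent model at
$y$.}

\pf If $f$ is supported in a ball of radius $r\le1$, then
\begin{equation}\label{ball}
|\Delta(f)|\le Cr^q\max_{i\le\nu}r^i\sup|\nabla^if| .
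\end{equation}
For $b$ this follows from the weights. For $a_\nu^{(n)}$ we take the Taylor
coefficient of order $d_F-q-2l$ of the integral in (\ref{scaled}). Suppose
the affine map $\lambda\mapsto p(\lambda,0)$ has rank $d_F-k$. Then the
determinant $\mathcal J(w)$ is $O(|w|^k)$. Since $\mathcal B$ contains at
most $2l$ derivatives of $f$, the Taylor coefficient contains at most
$d_F-k-q$. They are evaluated at $\varphi(p_1(\lambda,0))$, which lies in the
ball for a set of $\lambda$ of measure $O(r^{d_F-k})$. This proves
(\ref{ball}).

Cover $\Sigma_q$ by $r$-balls with bounded overlap. Multiply $f$ by a
subordinate partition of unity whose $i$th derivatives are $O(r^{-i})$, apply
(\ref{ball}), and let $r\to0$. We get $|\Delta(f)|\le C\int_{\Sigma_q}|f|$,
so $\Delta$ has a bounded density $\chi$.

Let $y$ be a Lebesgue point of $\chi$ inside a $q$-simplex, and put
$f_r(x)=f(x/r)$ in normal coordinates at $y$. By scaling,
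$r^{-q}\Delta(f_r)$ is $\Delta(f)$ for the metric $r^{-2}g$, the endomorphism
$r^2E$ and the same $V$. Dilate $\mathcal K$ about $\varphi^{-1}(y)$ as well.
As $r\to0$ the data converge to the tangent model, smoothly on each simplex
and with a uniform constant in (\ref{quad}). Both $b$ and the Taylor
coefficients of (\ref{scaled}) pass to the limit, which identifies $\chi(y)$.
\hfill$\square$

\medskip
Label the faces at an edge by $\alpha,\beta,\dots$. There may be one, two or
more of them. Let $e_\alpha$ be the unit normal to the edge pointing into the
face $\alpha$, and let $\theta_{\alpha\beta}\in(0,\pi]$ be the angle between
$e_\alpha$ and $e_\beta$. Let $V_\alpha$ be the limit of $V$ from that face,
$V'_\alpha$ its covariant derivative along $e_\alpha$, and
$f_\alpha=e_\alpha\cdot\nabla f$. Let $k_\alpha$ be the curvature vector in
$M$ of the geodesic of the face issuing in the direction $e_\alpha$. Finally,
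let ${\rm II}$ be the vector valued second fundamental form of the edge in
$M$, and $H$ its trace. For a circle, $H$ points to the centre. Define
$\Theta_{\alpha\alpha}=-1$ and, for $\alpha\ne\beta$,
\begin{align}
\Theta_{\alpha\beta}&=\frac{\pi-\theta_{\alpha\beta}}{\sin\theta_{\alpha\beta}},
\label{Theta}\\
Q_{\alpha\beta}&=\frac{2fV'_\alpha V_\beta+(f_\alpha-fH\cdot e_\alpha)V_\alpha V_\beta}
{1-\cos\theta_{\alpha\beta}}
+\frac{f\,(k_\alpha\cdot e_\beta)V_\alpha V_\beta}{(1-\cos\theta_{\alpha\beta})^2}.
\label{Q}
\end{align}
All sums over faces run over ordered tuples.

The argument leading to (\ref{scaled}), with $u$ held fixed, shows that
\[
J(\sigma)=\{fV^2\}[\Sigma]+J_1\sqrt{\sigma/\pi}+J_2\,\sigma+O(\sigma^{3/2}).
\]
The beta integrals in (\ref{K2}) then give
\begin{equation}\label{conv}
a_4^{(2)}=\frac{J_1}{4\pi(4\pi)^{m/2}},\qquad
a_5^{(2)}=\frac{J_2+\{V^2(8fE+\frac43f\tau+f_{;ii})\}[\Sigma]}{64(4\pi)^{(m-1)/2}} .
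\end{equation}

\st{Lemma 2} {\it For every $f$,
$J_1=\{f\sum_{\alpha,\beta}\Theta_{\alpha\beta}V_\alpha V_\beta\}[\Ed]$. If
$f$ vanishes near the corners, then}
\begin{align}
J_2={}&\big\{\tfrac13f_{:aa}V^2+f_{:a}VV_{:a}+fVV_{:aa}+\tfrac16f_{;m}L_{aa}V^2
\nonumber\\
&+fV^2\big(\tfrac13\rho_{mm}+\tfrac12L_{ab}L_{ab}-\tfrac14L_{aa}L_{bb}\big)\big\}[\Sigma]
+\Big\{\sum_{\alpha\ne\beta}Q_{\alpha\beta}\Big\}[\Ed].\label{J2}
\end{align}

\pf First let $z$ lie on a smooth hypersurface, and integrate over $z'$ in
(\ref{J}). In normal coordinates at $z$ we have
$z'=x=(w,\frac12L(w,w)+O(|w|^3))$, and
\begin{align*}
d^2&=|w|^2+\tfrac14L(w,w)^2+O(|w|^5),\\
dz'&=\big(1+\tfrac12|Lw|^2-\tfrac16(\rho_{ab}-R_{mabm})w^aw^b+O(|w|^3)\big)dw,\\
\bar f&=f+\tfrac12f_{;i}x^i+\tfrac16f_{;ij}x^ix^j+O(|w|^3),\\
U_0V(z')U_0&=V+V_{:a}w^a+\big(\tfrac12V_{:ab}+\tfrac16\rho_{ab}V\big)w^aw^b+O(|w|^3).
\end{align*}
The Gaussian has covariance $2\sigma\delta^{ab}$, so the mean of $L(w,w)^2$
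is $4\sigma^2(L_{aa}L_{bb}+2L_{ab}L_{ab})$. There is no term of order
$\sqrt\sigma$, and the term of order $\sigma$ is the face integrand in
(\ref{J2}).

Next let $f$ be supported near an interior point of an edge, and let $z,z'$
lie on different faces $\alpha,\beta$. Use the distances $r,r'$ from the edge
within the faces. Fix the foot point of $z$, and let $\xi$ be the normal
coordinate along the edge of the foot point of $z'$. To second order, in
normal coordinates of $M$,
\[
z=re_\alpha+\tfrac12r^2k_\alpha,\qquad
z'=\xi+\tfrac12{\rm II}(\xi,\xi)+r'(e_\beta+\nabla_\xi e_\beta)+\tfrac12r'^2k_\beta .
\]
We need only the first correction to the leading Gaussian integral. The
curvatures of $M$ and $\nabla$ do not enter at this order, and terms odd in
$\xi$ integrate to zero. Omitting them, and using
$\xi\cdot\nabla_\xi e_\beta=-{\rm II}(\xi,\xi)\cdot e_\beta$, we find
\begin{align*}
d^2&\simeq|\xi|^2+R^2-{\rm II}(\xi,\xi)\cdot(re_\alpha+r'e_\beta)
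-r^2r'\,k_\alpha\cdot e_\beta-rr'^2\,k_\beta\cdot e_\alpha,\\
\bar f\,V(z)V(z')&\simeq\big(f+\tfrac12rf_\alpha+\tfrac12r'f_\beta\big)
(V_\alpha+rV'_\alpha)(V_\beta+r'V'_\beta).
\end{align*}
The area elements give $1-H\cdot(re_\alpha+r'e_\beta)$. After integration
over $\xi$, the term with ${\rm II}$ gives
$1+\frac12H\cdot(re_\alpha+r'e_\beta)$. Put
$W_\alpha=fV'_\alpha+\frac12(f_\alpha-fH\cdot e_\alpha)V_\alpha$. By
(\ref{mom}), the ordered pair $(\alpha,\beta)$ contributes to $J$ the edge
integral of the trace of
\begin{equation}\label{pair}
\sqrt{\frac\sigma\pi}\,f\,\Theta_{\alpha\beta}V_\alpha V_\beta
+\sigma\left(\frac{W_\alpha V_\beta+V_\alpha W_\beta}{1-\cos\theta_{\alpha\beta}}
+\frac{f(k_\alpha\cdot e_\beta+k_\beta\cdot e_\alpha)V_\alpha V_\beta}
{2(1-\cos\theta_{\alpha\beta})^2}\right)+O(\sigma^{3/2}).
\end{equation}
Summed over the pairs, the bracket has the same trace as
$\sum Q_{\alpha\beta}$.

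Finally let both points lie on the face $\alpha$. Continue the face and $V$
smoothly through the edge by an auxiliary face $\bar\alpha$, and write
$\int_\alpha\int_\alpha=\int_\alpha\int_{\alpha\cup\bar\alpha}
-\int_\alpha\int_{\bar\alpha}$. The first term gives the face integral
already found. The second is (\ref{pair}) with $\theta=\pi$,
$V_{\bar\alpha}=V_\alpha$, $W_{\bar\alpha}=-W_\alpha$ and vanishing products
$k\cdot e$. It adds $-fV_\alpha^2$ to the integrand of $J_1$, and nothing to
$J_2$.

A partition of unity proves both formulae away from the corners. By Lemma 1
with $q=m-2$ and $b=0$, the corners add nothing to $J_1$. \hfill$\square$

\medskip
At a corner the tangent cone is the product of $\R^{m-3}$ and the cone over a
network $\Lambda$ of great circle arcs on $S^2$. Let $d\mu(\theta)$ be the
image of the measure $\tr V(\omega)V(\omega')\,d\omega\,d\omega'$ on
$\Lambda\times\Lambda$ under the spherical distance $\theta$. Near zero,
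\begin{equation}\label{mu}
d\mu=(\mu_0+\mu_1\theta+O(\theta^3))\,d\theta .
\end{equation}
Indeed, pairs on one arc of length $\ell$ give a multiple of
$(\ell-\theta)\,d\theta$. For two arcs with a common end, use polar
coordinates in the two arc lengths. By the spherical cosine law, $\theta$ is
an odd analytic function of the radius, with positive derivative at zero.
The area enclosed by a level curve of $\theta$ is therefore even and analytic
in $\theta$, and its derivative is odd.

\st{Lemma 3} {\it For general $f$ one must add $\int_\Co f\,\Xi$ to
(\ref{J2}), where}
\begin{equation}\label{Xi}
\Xi=\frac1\pi\int_0^\pi\frac{\sin\theta+(\pi-\theta)\cos\theta}{\sin^3\theta}\,
\big(d\mu(\theta)-(\mu_0+\mu_1\theta)\,d\theta\big).
\end{equation}

\pf The integral converges by (\ref{mu}). By Lemmas 1 and 2, the missing term
is a density on $\Co$ which can be computed in the tangent model. Replacing
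$\R^{m-3}$ by a flat torus reduces the model to $m=3$. Choose $f$ radial and
compactly supported, with $0\le f\le1$ and $f=1$ near the origin. Then
$f_\alpha=0$, and $f_{:aa}$ integrates to zero over each sector. The right
side of (\ref{J2}) thus vanishes, and the required density is $J_2$ itself.

In this model $J=(4\pi\sigma)^{-1}\int\langle rr'\bar f\rangle\,d\mu(\theta)$,
which is linear in $\mu$. A plane and a half-plane with unit scalar coupling
have $d\mu=4\pi\,d\theta$ and $d\mu=2(\pi-\theta)\,d\theta$. They have no
corner, so $J_2=0$ for both by Lemma 2. We may therefore subtract
$(\mu_0+\mu_1\theta)\,d\theta$ from $d\mu$ without changing $J_2$. Now
$0\le\langle rr'\bar f\rangle\le\langle rr'\rangle$, and for $\theta>0$ the
ratio of the two tends to $1$ as $\sigma\to0$. Dominated convergence and
(\ref{mom}) give (\ref{Xi}). \hfill$\square$

\st{Lemma 4} {\it Supplement (\ref{T3}) and (\ref{T2}) by
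$T_{\alpha\alpha\alpha}=-2$. Then}
\begin{equation}\label{cubic}
a_5^{(3)}=\frac{(4\pi)^{-(m-1)/2}}{48\pi}
\Big\{f\sum_{\alpha,\beta,\gamma}T_{\alpha\beta\gamma}V_\alpha V_\beta V_\gamma\Big\}[\Ed].
\end{equation}

\pf On a smooth wall $a_5$ has no cubic term, see (\ref{smooth}). Lemma 1
with $q=m-2$ and $b=0$ reduces the problem to a star in $\R^2$. The
directions along the edge supply a factor $(4\pi t)^{-(m-2)/2}$.

Take $f=1$ near the origin. If the three rays in (\ref{Kn}) are not all the
same, $K_f$ may be replaced by $s_3K_0$ with an exponentially small error.
After summation over the rays, cyclic symmetry replaces $s_3$ by $t/3$.
Eq.~(\ref{Tdef}) then gives these terms of (\ref{cubic}).

By Lemma 1 for a single ray, each remaining term has the same form with some
universal constant $T_{\alpha\alpha\alpha}$. For a straight line with
constant $V$, regarded as two rays, the total must vanish. At $\theta=\pi$
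the value of (\ref{T2}) is $\frac23$. Hence
$2T_{\alpha\alpha\alpha}+6\cdot\frac23=0$. \hfill$\square$

\medskip
The results can now be assembled.

\st{Theorem 2} {\it For a piecewise smooth wall, $a_0(f,D)=a_0(f,D_0)$,
$a_1(f,D)=0$, and
\begin{align}
a_2(f,D)={}&a_2(f,D_0)+(4\pi)^{-m/2}\{fV\}[\Sigma],\nonumber\\
a_3(f,D)={}&(4\pi)^{-(m-1)/2}\{\tfrac18fV^2\}[\Sigma],\nonumber\\
a_4(f,D)={}&a_4(f,D_0)+(4\pi)^{-m/2}
\big\{\tfrac16fV^3+\tfrac16f\tau V+fEV+\tfrac16f_{;ii}V\big\}[\Sigma]\nonumber\\
&+(4\pi)^{-m/2}\Big\{\frac f{4\pi}\sum_{\alpha,\beta}
\Theta_{\alpha\beta}V_\alpha V_\beta\Big\}[\Ed],\label{a4}\\
a_5(f,D)={}&(4\pi)^{-(m-1)/2}\Big(\{F_5\}[\Sigma]+\{G_5\}[\Ed]
+\frac1{64}\int_\Co f\,\Xi\Big).\label{a5}
\end{align}
Here $F_5$ is the smooth integrand (\ref{smooth}), $\Xi$ is given by
(\ref{Xi}), and}
\[
G_5=\frac f{48\pi}\sum_{\alpha,\beta,\gamma}T_{\alpha\beta\gamma}V_\alpha V_\beta V_\gamma
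+\frac1{64}\sum_{\alpha\ne\beta}Q_{\alpha\beta}
+\sum_\alpha\Big(\frac5{192}fV_\alpha V'_\alpha-\frac1{48}f_\alpha V_\alpha^2\Big).
\]

\pf The linear terms come from (\ref{K1}) and (\ref{U}). By Lemma 1 with
$q=m-1$, the terms $a_4^{(3)}$ and $a_5^{(4)}$ have their smooth values.
Lemma 4 gives $a_5^{(3)}$. For the quadratic terms insert Lemmas 2 and 3 in
(\ref{conv}), and use $f_{;ii}=f_{;mm}+f_{:aa}-L_{aa}f_{;m}$. Integration by
parts on each face gives
\begin{multline*}
\{\tfrac43f_{:aa}V^2+f_{:a}VV_{:a}+fVV_{:aa}\}[\Sigma]
=\{\tfrac83fVV_{:aa}+\tfrac53fV_{:a}V_{:a}\}[\Sigma]\\
+\Big\{\sum_\alpha\big(\tfrac53fV_\alpha V'_\alpha-\tfrac43f_\alpha V_\alpha^2\big)\Big\}[\Ed].
\end{multline*}
After division by $64$, the face terms are exactly the quadratic part of
$F_5$, and the edge terms are the quadratic part of $G_5$. \hfill$\square$

\st{Corollary} {\it Let $D_0$ be the scalar Laplacian on a flat torus, let
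$V\ne0$ be constant, and let every edge belong to at least two faces. Then
the spectrum of $D$ determines whether the wall has a genuine edge, that is,
a junction of three or more faces or an angle different from $\pi$.}

\pf The coefficients $a_2$ and $a_3$ determine $V$ and the area, so $a_4$
determines the edge integral in (\ref{a4}). With $N\ge2$ faces,
$\sum\Theta_{\alpha\beta}\ge N(N-1)-N\ge0$. The sum vanishes exactly when
$N=2$ and $\theta=\pi$. \hfill$\square$

\medskip
The formulae can be tested independently. For two perpendicular lines with
scalar couplings $V_1,V_2$ the heat kernel factorizes. This gives the mixed
terms $V_1V_2t/4\pi$ and $V_1V_2^2t^{3/2}/(8\sqrt{4\pi})$. Theorem 2
reproduces both, since the relevant $\Theta$ add up to $8\cdot\frac\pi2=4\pi$
and the relevant $T$ to $12(\pi-2)+12(2-\frac\pi2)=6\pi$.

A second test is the conformal change $g\to e^{2\varepsilon f}g$,
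$V\to e^{-\varepsilon f}V$. The inhomogeneous variations of $V'_\alpha$,
$H\cdot e_\alpha$ and $k_\alpha\cdot e_\beta$ are $-f_\alpha V_\alpha$,
$-(m-2)f_\alpha$ and $f_\alpha\cos\theta_{\alpha\beta}-f_\beta$. The unsmeared
integral of $\sum Q_{\alpha\beta}$ thus varies by $m-5$ times the smeared
one, in agreement with Lemma 5 of \cite{BV}.

Lastly, for a flat sector of opening $\ell<\pi$ with unit coupling,
(\ref{Xi}) gives $\Xi=(1+(\pi-\ell)\cot\ell)/\pi$. In this case $J$ is a
planar heat content, and the value agrees with the corner term of van den Berg
and Gittins \cite{vdBG}.

\section{Conclusions}

The heat trace of a semitransparent wall has a complete expansion whatever
subanalytic singularities the wall has. Edges, junctions and corners with
nonzero angles leave it a series in $\sqrt t$. Cusps can produce fractional
indices, curved cones produce logarithms, and a contact of infinite order can
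destroy the expansion. For piecewise smooth walls all coefficients up to
$a_5$ have been found. The edge terms are elementary, and the corner term is
a convergent integral over the angle distribution of the tangent cone.

In three space dimensions $a_4$ governs the logarithmic divergence of the
vacuum energy. A smooth shell contributes nothing to it at second order in
the coupling \cite{BV,CMK}. Eq.~(\ref{a4}) shows that a box, or a plate with
a rim, does contribute at this order, so it needs a counterterm on its edges.

We have not shown that the indices $\nu$ of a given subanalytic wall have one
common denominator. This question, and the extension to $\delta'$ potentials,
are left open.

\section*{Appendix A}

Here we derive (\ref{T3}) and (\ref{T2}). Let
$G(w)=\mathsf K_0(|w|)/2\pi$ be the Green function of $1-\nabla^2$ in $\R^2$,
with $\mathsf K_0$ the Macdonald function. For rays or lines $X_i$ through
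the origin put
\[
\mathcal I(X_1,X_2,X_3)=\int_{X_1\times X_2\times X_3}
G(z_1-z_2)G(z_2-z_3)G(z_3-z_1)\,dz .
\]
The Laplace transform of (\ref{Tdef}) shows that
$T=64\pi\,\mathcal I(e_1,e_2,e_3)$. Let $l_i$ be the line containing the ray
$e_i$. Splitting lines into rays and using the symmetry $z\to-z$, we have
\begin{equation}\label{incl}
2\mathcal I(e_1,e_2,e_3)=\mathcal I(l_1,e_2,e_3)+\mathcal I(e_1,l_2,e_3)
+\mathcal I(e_1,e_2,l_3)-\tfrac12\mathcal I(l_1,l_2,l_3).
\end{equation}
Let $\theta_i$ be the angle between the two rays other than $e_i$, measured
on the side not containing $e_i$. Assume first that all $\theta_i<\pi$.

\medskip\noindent{\it One line.}
Take $l_1$ as the first axis, with $e_2$ above it and $e_3$ below. Write
$w=z_2-z_3=R(\cos\phi,\sin\phi)$ and $\psi=\frac\pi2-\phi$. Fourier
transformation along $l_1$ gives
\[
F(w):=\int_{l_1}G(z_2-z)G(z-z_3)\,dz
=\int\frac{dp}{2\pi}\frac{e^{ipw_1-w_2\sqrt{1+p^2}}}{4(1+p^2)}
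=\frac1{8\pi}\int_\R\frac{e^{-R\cosh v}\,dv}{\cosh(v+i\psi)} .
\]
In the last step we put $p=\sinh(v+i\psi)$ and shifted the contour.
Differentiating
$\int_0^\infty\mathsf K_0(R)e^{-R\cosh v}dR=v/\sinh v$, we obtain
\[
\int_0^\infty R\,\mathsf K_0(R)e^{-R\cosh v}dR=g'(v),\qquad
g(v)=\frac12\Big(\coth v-\frac v{\sinh^2v}\Big).
\]
An integration by parts then yields
\[
\int_0^\infty GF\,R\,dR=\frac i{16\pi^2}\,\partial_\psi
\int_\R\frac{g(v)\,dv}{\cosh(v+i\psi)} .
\]
The function $\tilde g=g+i\pi/(4\sinh^2v)$ satisfies
$\tilde g(v)+\tilde g(v+i\pi)=2g(v)$. Integrate
$\tilde g/\cosh(v+i\psi)$ around the strip $0\le{\rm Im}\,v\le\pi$, moved
slightly downwards. The residues at $v=0$ and $v=i\phi$ are
\[
\frac{\pi\cos\phi}{4\sin^2\phi}\qquad\text{and}\qquad
-\frac12\cot\phi+\frac{2\phi-\pi}{4\sin^2\phi}.
\]
Their sum is $-\eta(\phi)/2$. So the integral over $\R$ equals
$-i\pi\eta(\phi)/2$, and $\int GF\,R\,dR=-\eta'(\phi)/32\pi$.

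The vector $w$ sweeps the sector $\pi-\theta_2<\phi<\theta_3$ with Jacobian
$\sin\theta_1$. Since $\eta(\pi-\theta)=-\eta(\theta)$,
\begin{equation}\label{one}
\mathcal I(l_1,e_2,e_3)=-\frac{\eta(\theta_2)+\eta(\theta_3)}{32\pi\sin\theta_1}.
\end{equation}

\medskip\noindent{\it Three lines.}
Return to the left side of (\ref{Tdef}) at $t=1$, and assign the time $s_i$
to the link not containing $z_i$. The integral over the lines is Gaussian.
Using $\sum\sin^2\theta_i=2-2\prod\cos\theta_i$, one finds that the form
$|z_2-z_3|^2/s_1+{\rm cyclic}$ has determinant $\mathcal Q/(s_1s_2s_3)^2$,
where $\mathcal Q=s_2s_3\sin^2\theta_1+{\rm cyclic}$. Therefore
\[
\mathcal I(l_1,l_2,l_3)=\Gamma(\tfrac32)(4\pi)^{-3/2}\int\mathcal Q^{-1/2}ds_1ds_2 .
\]
Regard the $s_i$ as barycentric coordinates of a point $x$ in the triangle
with sides $\sin\theta_i$, inscribed in the circle $|x|=\frac12$. Then
$\mathcal Q=\frac14-|x|^2$. The integral of $\mathcal Q^{-1/2}$ along any
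chord is $\pi$. Subtracting the three circular segments from the disc, the
integral over the triangle is
$\pi-\frac\pi2\sum(1+\cos\theta_i)$, which is $\pi$ times the inradius.
Dividing by twice the area converts $dx$ to $ds_1ds_2$ and leaves $\pi$ over
the perimeter. Thus
\begin{equation}\label{three}
\mathcal I(l_1,l_2,l_3)=\frac1{16\sum_i\sin\theta_i}.
\end{equation}

Eqs.~(\ref{incl})--(\ref{three}) prove (\ref{T3}) for $\theta_i<\pi$. As long
as the rays are distinct, ${\rm Re}\,(r^2+r'^2-2rr'\cos\theta_i)\ge
c(r^2+r'^2)$ holds for nearby complex angles. The defining integral is
therefore analytic in the angles, and (\ref{T3}) holds for all positive
$\theta_i$ with sum $2\pi$.

Finally put $\theta_1=\delta$, $\theta_2=\theta-\delta/2$,
$\theta_3=2\pi-\theta-\delta/2$, and let $\delta\to0$. Dominated convergence
applies, because the link between the merging rays is bounded by
$\mathsf K_0(|r-r'|)$. Write
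\[
\eta(\theta)=\Psi(\theta)-\frac\pi{2(1-\cos\theta)},\qquad
\Psi(\theta)=\cot\theta+\frac{\pi-\theta}{\sin^2\theta}=-\Psi(2\pi-\theta).
\]
The poles $\pm\pi/(\delta(1-\cos\theta))$ in (\ref{T3}) cancel. The limit is
$\Psi'+2\Psi/\sin\theta$, which is (\ref{T2}).

\section*{Appendix B}

This appendix lists the known results used above.

\medskip\noindent{\it The heat kernel of $D_0$.}
For all $s>0$ one has the standard Gaussian bound
\begin{equation}\label{gauss}
|K_0(x,y;s)|\le Ce^{Cs}s^{-m/2}e^{-c\,d(x,y)^2/s}.
\end{equation}
It follows from the scalar case \cite{Davies} by semigroup domination
\cite{HSU}. By convolution, $K_f/s$ obeys the same bound with other
constants.

The kernel $K_f$ is the derivative of $K_0$ under $E\to E+\varepsilon f$. The
usual parametrix, which may be differentiated in a parameter
\cite[Ch.~2]{BGV}, gives for every $N$, uniformly in $x,y$,
\begin{equation}\label{par}
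\begin{aligned}
K_0&=(4\pi s)^{-m/2}e^{-d^2/4s}\sum_{k\le N+m}s^kU_k(x,y)+O(s^N),\\
K_f&=(4\pi s)^{-m/2}e^{-d^2/4s}\sum_{k\le N+m}s^{k+1}U^f_k(x,y)+O(s^N).
\end{aligned}
\end{equation}
The coefficients are smooth and may be cut off to $d<\delta$ for any
$\delta>0$. Here $U^f_k$ is the variation of $U_{k+1}$. By the transport
equations it is an integral along the geodesic of derivatives of $f$ of order
at most $2k$. In normal coordinates, $U_0$ is parallel transport times
$1+\frac1{12}\rho_{ij}x^ix^j+O(|x|^3)$. Moreover,
\begin{equation}\label{U}
U_0^f=\bar fU_0,\qquad U_1(x,x)=E+\tfrac16\tau,\qquad
U_1^f(x,x)=f(E+\tfrac16\tau)+\tfrac16f_{;ii}.
\end{equation}

\medskip\noindent{\it Smooth walls.}
By \cite{BV}, the cubic part of $a_4$ is
$(4\pi)^{-m/2}\{\frac16fV^3\}[\Sigma]$, and
$a_5=(4\pi)^{-(m-1)/2}\{F_5\}[\Sigma]$ with
\begin{align}
F_5={}&\tfrac1{64}fV^4+fV^2\big(\tfrac1{48}\tau+\tfrac1{192}\rho_{mm}+\tfrac18E
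-\tfrac1{256}L_{aa}L_{bb}+\tfrac1{128}L_{ab}L_{ab}\big)\nonumber\\
&+\tfrac1{24}fV_{:aa}V+\tfrac5{192}fV_{:a}V_{:a}
-\tfrac5{384}f_{;m}L_{aa}V^2+\tfrac1{64}f_{;mm}V^2 .\label{smooth}
\end{align}

\medskip\noindent{\it Subanalytic sets.}
``Subanalytic'' means globally subanalytic throughout. Such functions are
closed under algebraic operations, roots, composition and differentiation,
and such sets and functions admit analytic cell decompositions \cite{DM}.
Outside a closed subset of dimension less than $m-1$, a subanalytic wall is
thus, in its charts, an analytic hypersurface on which the $v_\ell$ are
analytic. Split this part according to the largest component of its normal,
and take a cell decomposition in that direction. Up to a null set, it becomes
a finite disjoint union of graphs of subanalytic functions with bounded
gradient. This also proves the area bound of Section 2.

The rectilinearization theorem is \cite[Theorem 1.5]{CM} without parameters,
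together with the remark following it. Let finitely many subanalytic
functions be given on a subanalytic set $X\subset\R^N$. Up to a null set, $X$
is a finite disjoint union of images, under analytic isomorphisms, of open
sets $B'\times(0,1)^k$, where $B'$ has compact closure in $(0,1]^{N-k}$. On
each such set, the Jacobian and each of the given functions is a product of a
constant, a monomial with integer exponents, and a function which is positive
and analytic on the closure.

\end{document}
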